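\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mmu}{\mathfrak u}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mc}{\mathfrak c}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mmp}{\mathfrak p}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mz}{\mathfrak z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\backslash}
\newcommand{\hQ}{\widehat Q}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}

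\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\title[Cocompact Hadamard manifolds and LCP manifolds]{The structure of cocompact Hadamard manifolds and of nonpositively curved locally conformally product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally conformally product (LCP) manifold can be written as a compact quotient of $\R^q\times N$ by a group acting by similarities on $\R^q$ and by isometries on a complete Riemannian manifold $N$. We classify, up to finite covers, those for which $N$ has nonpositive sectional curvature: they are the flat bundles, with closed nonpositively curved fibre, over explicit quotients of LCP Lie groups. This is deduced from a structure theorem for all Hadamard manifolds with cocompact isometry group, which removes the duality condition from a theorem of Eberlein. We show that if such a manifold $N$ is irreducible and its isometry group $G$ is not discrete, then $N/G^0$ is a Euclidean space, $G/G^0$ is virtually abelian, and a finite index subgroup of $G$ preserves a homogeneous metric on $N$.
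\end{abstract}

\maketitle

\section{Introduction}

A locally conformally product (LCP) manifold is a compact conformal manifold $M$ endowed with a Weyl connection which is closed, non-exact, non-flat and reducible. Such manifolds were conjectured not to exist \cite{BM16}, until Matveev and Nikolayevsky \cite{MN15} found an example. Kourganoff \cite{Ko19} then proved that the universal cover of $M$ always splits as $\R^q\times N$, with $\pi_1(M)$ acting by similarities on both factors.

Many examples come from Lie groups. The Lie algebras involved were described by Andrada, del Barco and Moroianu \cite{AdBM24} in the solvable case, and by del Barco and Moroianu \cite{dBM25} in general: the unimodular ones are semidirect products of a non-unimodular Lie algebra with $\R^q$, on which it acts by a conformal representation. In \cite{dBM25} one also finds compact examples with non-trivial Levi factor. It is natural to ask which geometric conditions force an LCP manifold to be of this algebraic kind.

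Flamencourt and Zeghib \cite{FZ25} gave a convenient setting for this question. They showed that after a conformal change $N$ becomes complete and $\pi_1(M)$ acts on it by isometries, and they called the resulting quotients of $\R^q\times N$ \emph{generalized Inoue--Bombieri} (GIB) manifolds. They posed the problem of determining the manifolds $N$ and the groups which occur, and treated two cases. If $N$ is symmetric they obtain a Bieberbach-type theorem, and if $N$ has negative curvature they prove that it is of the form $\R^{n-1}\times\R$, with a metric invariant under the translations of the first factor. The monodromy groups of general GIB manifolds are studied in \cite{FZ26}.

The aim of this paper is to solve this problem for every Hadamard manifold $N$, that is, for every complete simply connected $N$ of nonpositive sectional curvature. The difficulty is that the closure of $\pi_1(M)$ in $\Isom(N)$ is cocompact but never unimodular. The classical theory of Hadamard manifolds assumes the duality condition, a recurrence property which holds for lattices but fails for groups of this kind. Under that condition, Eberlein \cite{Eb82} proved that an irreducible Hadamard manifold is symmetric or has discrete isometry group. Without it there are many more examples, such as the homogeneous ones classified by Heintze \cite{He74} and by Azencott and Wilson \cite{AW76}. For general cocompact CAT(0) spaces, Caprace and Monod \cite{CM13} obtained a Levi decomposition of the stabilizers of points at infinity and described the spaces with an amenable cocompact group; see also \cite{CCMT15} for the hyperbolic case.

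We therefore determine the structure of all Hadamard manifolds with cocompact isometry group. Our main result is the following (Theorem \ref{teo:main}):

\emph{Every Hadamard manifold with cocompact isometry group is a Riemannian product $N_0\times N_1$, where $\Isom(N_0)$ is discrete and the orbits of $\Isom(N_1)^0$ are the fibres of a Riemannian submersion onto a Euclidean space $\R^k$. The group of components of $\Isom(N_1)$ is virtually $\Z^k$, and a finite index subgroup of $\Isom(N_1)$ preserves a homogeneous metric on $N_1$.}

It follows from a normal form for the metric (Theorem \ref{teo:normal}). In Section \ref{sec:inf} we write $N=U\times B$, where $U$ is a nilpotent group of isometries and $B$ is a totally geodesic submanifold with a unimodular cocompact group. This step is a Riemannian version of the Levi decomposition of \cite{CM13}, for which we give a direct proof. The new point, in Section \ref{sec:metric}, is that the family of left-invariant metrics on $U$ parametrized by $B$ is rigid. We attach to it a $1$-form on $B$ with values in the endomorphisms of the Lie algebra of $U$, and we show by an integral formula that its entries are Killing forms. As a consequence, the metric on $U$ can only vary along a symmetric de Rham factor of $B$, and the transvections of the non-Euclidean part of this factor extend to isometries of $N$.

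In Section \ref{sec:lcp} we return to LCP manifolds. Theorem \ref{teo:gib} states that, up to finite covers, the GIB manifolds with $N$ nonpositively curved are exactly the flat bundles, with closed nonpositively curved fibre, over the quotients $\Gamma'\bs(V\rtimes H)/K_H$. Here $H$ is a reductive group with a suitable central dilation, $K_H$ is a maximal compact subgroup, and the Lie algebra of $V\rtimes H$ is one of the LCP Lie algebras of \cite{dBM25}. In particular the monodromy group is a lattice in $H$. We end with some arithmetic examples.

\section{Preliminaries}

Throughout the paper $N$ is a Hadamard manifold and $\partial N$ is its boundary at infinity. If a Lie group $G$ acts isometrically on $N$, we regard the elements of its Lie algebra $\mg$ as Killing vector fields, so that $|\Ad_gX|_{gp}=|X|_p$. A Killing vector field $X$ satisfies
\begin{equation}\label{eq:hess}
(\operatorname{Hess}|X|^2)(w,w)=2|\nabla_wX|^2-2\langle R(X,w)w,X\rangle\ \ge\ 2|\nabla_wX|^2 ,
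\end{equation}
and the function $|X|$ is convex. If $G$ acts cocompactly, then $N$ is the only non-empty closed convex $G$-invariant subset of $N$, since the distance to such a subset is convex and bounded, hence constant.

We will need to integrate over quotients by unimodular groups.

\begin{lm}\label{lm:int}
Let $H$ be a unimodular Lie group acting properly, cocompactly and isometrically on a Riemannian manifold $Z$. There is a finite measure of full support on $H\bs Z$ whose integral $I$ satisfies
\[
I\big((\varphi\circ\psi)\Jac\psi\big)=I(\varphi),\qquad I(\dv Y)=0,
\]
for every bounded invariant Borel function $\varphi$, every $C^1$ diffeomorphism $\psi$ commuting with $H$, and every smooth invariant vector field $Y$.
\end{lm}
\begin{proof}
Choose a continuous $\chi\ge0$ with compact support such that $\int_H\chi(hz)\,dh=1$ for all $z$, and put $I(\varphi):=\int_Z\chi\varphi$. By Fubini's theorem and the invariance of $dh$ under inversion, $I$ does not depend on $\chi$. Replacing $\chi$ by $\chi\circ\psi^{-1}$ gives the first formula. Differentiating it along the flow of $Y$, with $\varphi=1$, gives the second.
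\end{proof}

We recall two known results. The first one combines \cite[Thm. 1.1]{CL10} and \cite[Prop. 1.4]{BL05}.

\begin{pro}\label{pro:CL}
Let $(C_i)$ be a family of non-empty closed convex subsets of $N$ which is stable under finite intersections and has empty intersection. Then $Y:=\bigcap\partial C_i$ is non-empty. Moreover, it contains a point which is at Tits distance at most $\pi/2$ from all points of $Y$, and which is fixed by every isometry of $N$ preserving $Y$.
\end{pro}

A group of isometries of $N$ satisfies the \emph{duality condition} if every unit vector is non-wandering for the geodesic flow modulo this group (see \cite[\S1.9]{Eb96}).

\begin{pro}[{\cite[\S4]{Eb82}}]\label{pro:Eb}
If $N$ is irreducible and non-flat, and $\Isom(N)$ satisfies the duality condition, then $\Isom(N)$ is discrete or $N$ is a symmetric space.
\end{pro}

A closed cocompact unimodular group satisfies the duality condition, by Lemma \ref{lm:int} applied to the unit tangent bundle and Poincar\'e recurrence. To deal with the other cocompact groups we introduce the following notion.

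\begin{defi}
A \emph{cocompact triple} $(N,G,\cN)$ consists of a Hadamard manifold $N$, a Lie group $G$ acting on it properly, cocompactly and isometrically, and a closed, normal, simply connected nilpotent subgroup $\cN\subset G$ such that $G/\cN$ is unimodular.
\end{defi}

\begin{lm}\label{lm:triple}
If $G\subset\Isom(N)$ is closed and cocompact, and $\cN$ is the nilradical of $G^0$, then $(N,G,\cN)$ is a cocompact triple.
\end{lm}
\begin{proof}
The maximal compact subgroup of $\cN$ is unique, thus normal in $G$. Its fixed point set is non-empty, closed, convex and $G$-invariant, so it is $N$. Hence this subgroup is trivial and $\cN$ is simply connected.

Let $\mr$ and $\mn$ be the radical and the nilradical of $\mg$. On $\mg/\mr$ the group $\Ad(G)$ preserves the Killing form. On $\mr/\mn$ it acts through a finite group, since it permutes the weights of $\mr$ on $\mg\otimes\C$, whose common kernel is $\mn$. So $|\det\Ad_g|=1$ on $\mg/\mn$ for all $g\in G$.
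\end{proof}

In a cocompact triple $\cN$ acts freely, as it has no non-trivial compact subgroup. The function $|\nabla X|_p/|X|_p$ on $N\times\mathbb P(\mn)$ is then continuous and $G$-invariant, hence bounded. Consequently there is $C>0$ such that
\begin{equation}\label{eq:harnack}
|X|_p\le e^{C d(p,p')}\,|X|_{p'},\qquad\forall\,X\in\mn,\ p,p'\in N.
\end{equation}

\section{Fixed points at infinity}\label{sec:inf}

In this section $(N,G,\cN)$ is a cocompact triple. Let $\xi\in\partial N$ be fixed by $G$, and let $\psi_s$ be the flow moving each point at unit speed along the geodesic towards $\xi$. It is generated by minus the gradient of a Busemann function, so it is $C^1$ \cite{HI77}. It commutes with $G$ and is $1$-Lipschitz for $s\ge0$. In particular $|X|_{\psi_sp}$ is non-increasing in $s$ for every $X\in\mg$. We define
\[
\mmu_\xi:=\{X\in\mn:\ |X|_{\psi_sp}\to0\text{ as }s\to+\infty\}.
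\]
By \eqref{eq:harnack} this subspace does not depend on $p$, so it is a $G$-invariant ideal. The corresponding connected subgroup $U_\xi\subset\cN$ is closed and normal in $G$. The functions $|X|_{\psi_sp}/|X|_p$ decrease to $0$ on the compact space $G\bs(N\times\mathbb P(\mmu_\xi))$, hence uniformly by Dini's theorem. Thus there are $C,c>0$ with
\begin{equation}\label{eq:contr}
|X|_{\psi_sp}\le Ce^{-cs}|X|_p,\qquad\forall\,X\in\mmu_\xi,\ p\in N,\ s\ge0.
\end{equation}

\begin{pro}\label{pro:levi}
There is a complete totally geodesic submanifold $B\subset N$, orthogonal to the orbits of $U:=U_\xi$, such that $U\times B\to N$, $(u,b)\mapsto ub$, is a diffeomorphism. The flow $\psi_s$ preserves $B$ and is generated on $B$ by a parallel vector field $e$. If $L$ denotes the stabilizer of $B$, then $G=U\rtimes L$, the field $e$ is $L$-invariant, and $(B,L,\cN\cap L)$ is a cocompact triple.
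\end{pro}
\begin{proof}
We first show that $\psi_s$ induces isometries of $N/U$ for the quotient metric. Fix $s\ge0$. The diffeomorphism induced by $\psi_s$ on $N/\cN$ is $1$-Lipschitz and commutes with the unimodular group $G/\cN$. By Lemma \ref{lm:int} its Jacobian is $1$, so it is an isometry. As $\psi_s$ is $1$-Lipschitz, $d\psi_s$ must preserve the orthogonal complement of the $\cN$-orbits and be isometric on it.

Write $\mmu:=\mmu_\xi$, and let $\bar Q_p$ be the scalar product induced by $|\cdot|^2_p$ on $\mn/\mmu$. The form $Q^\infty_p:=\lim_{r\to+\infty}|\cdot|^2_{\psi_rp}$ on $\mn$ has kernel $\mmu$, is invariant under the flow, and satisfies $Q_p^\infty\le\bar Q_{\psi_sp}\le\bar Q_p$ on $\mn/\mmu$. The $G$-invariant Borel function $\theta:=\det Q^\infty/\det\bar Q$ takes values in $(0,1]$ and satisfies $\theta\circ\psi_s\ge\theta$. By Lemma \ref{lm:int} on $N/\cN$, equality holds almost everywhere. Hence $\bar Q_{\psi_sp}=\bar Q_p$ almost everywhere, and everywhere by continuity. The tangent space of $N/U$ is the orthogonal sum of $\mn/\mmu$ and of the orthogonal complement of the $\cN$-orbit, so the claim follows.

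Let $\cH$ be the distribution orthogonal to the $U$-orbits. As above, $d\psi_s$ preserves $\cH$ and is isometric on it. The scalar product of $X\in\mmu$ with the generator of the flow is constant along each flow line, which is a geodesic, and tends to $0$. So the generator lies in $\cH$. It is the horizontal lift of a vector field on $N/U$ which is both Killing and a gradient, hence smooth and parallel.

Now $\cH$ is a connection on the principal $U$-bundle $N\to N/U$. For $v,w\in\cH_p$, let $\Omega_p(v,w)\in\mmu$ be the element whose value at $p$ is the vertical part of the bracket of horizontal extensions of $v$ and $w$. By cocompactness, $|\Omega_p(v,w)|_p\le C|v||w|$. Since the flow preserves $\cH$ and the elements of $\mmu$, we have $\Omega_p(v,w)=\Omega_{\psi_{-s}p}(d\psi_{-s}v,d\psi_{-s}w)$. Then \eqref{eq:contr} gives
\[
|\Omega_p(v,w)|_p\le C'e^{-cs}|v||w|,\qquad\forall\,s\ge0,
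\]
so $\Omega=0$. As $N/U$ is simply connected, the leaves of $\cH$ are global sections. They are complete and totally geodesic, being horizontal leaves of a Riemannian submersion. The group $G$ permutes them, and $U$ does so simply transitively. Any leaf $B$ therefore has the required properties; note that $L/(\cN\cap L)\simeq G/\cN$.
\end{proof}

From now on we choose the fixed point $\xi$ so that $\dim\mmu_\xi$ is maximal, and we keep the notation $U,\mmu,B,L,e$. If $G$ has no fixed point in $\partial N$, we put $U=\{1\}$, $B=N$, $L=G$ and $e=0$.

\begin{pro}\label{pro:max}
The elements of $\mn\cap\ml$ are parallel vector fields on $B$, and $L$ is unimodular.
\end{pro}
\begin{proof}
Let $\mz$ be the centre of $\mn\cap\ml$. We first show that it consists of parallel fields. Consider the finite intersections of the closed convex sets
\[
\{b\in B:\ |X|_b\le\inf\nolimits_B|X|+\varepsilon\},\qquad X\in\mz,\ \varepsilon>0.
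\]
They are non-empty, by induction on the number of sets. Indeed, the nearest point projection onto a non-empty closed convex set invariant under $\exp\mz$ commutes with $\exp\mz$, so it does not increase $|X|$. The intersection of all these sets is convex and $L$-invariant. If it is non-empty it equals $B$. Then every $X\in\mz$ has constant length, and is parallel by \eqref{eq:hess}.

Assume that it is empty. By convexity and \eqref{eq:harnack}, the set $Y$ of Proposition \ref{pro:CL} consists of the endpoints of the rays in $B$ along which every $X\in\mz$ is bounded. We obtain an $L$-fixed point $\xi'\in Y$ at distance at most $\pi/2$ from all points of $Y$. Let $\psi'_s$ and $\mmu'\subset\mn\cap\ml$ be the flow and the ideal attached to $\xi'$ for the triple $(B,L,\cN\cap L)$. If $\mmu'=0$, then $\psi'_s$ is isometric by Proposition \ref{pro:levi}, so every $X\in\mz$ has constant length along each flow line. The other endpoint of such a line is then in $Y$, at distance at least $\pi$ from $\xi'$, which is impossible. Thus $\mmu'\ne0$.

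For large $a>0$, compose $\psi'_s$ with the flow of $ae$. The resulting flow lines are mutually asymptotic geodesics of $B$, and their endpoint $\xi''\in\partial B\subset\partial N$ is fixed by $L$. Along them the elements of $\mmu'$ tend to $0$, and so do those of $\mmu$, by \eqref{eq:harnack} and \eqref{eq:contr}. In particular $U$ fixes $\xi''$, hence so does $G=UL$, and $\mmu_{\xi''}\supset\mmu\oplus\mmu'$. This contradicts the choice of $\xi$.

So $\mz$ consists of parallel fields. If the nilpotent Lie algebra $\mn\cap\ml$ were not abelian, it would contain $X_1,X_2$ with $0\ne X_3:=[X_1,X_2]\in\mz$. We have $\langle\nabla_wX_2,X_3\rangle=-\langle\nabla_{X_3}X_2,w\rangle=-\langle\nabla_{X_2}X_3,w\rangle=0$, so $\langle X_2,X_3\rangle$ is constant. Differentiating it along $X_1$ gives $|X_3|^2=0$, a contradiction. Hence $\mn\cap\ml=\mz$. Finally, $\Ad(L)$ is orthogonal on this space of parallel fields and $L/(\cN\cap L)$ is unimodular, so $L$ is unimodular.
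\end{proof}

\section{Rigidity of the metric along the orbits}\label{sec:metric}

We keep the notation of Proposition \ref{pro:max} and assume that $U\neq\{1\}$. For $b\in B$, let $Q=Q(b)$ be the scalar product $\langle X,Y\rangle_b$ on $\mmu$. The metric of $N=U\times B$ is the orthogonal sum of the metric of $B$ and of the left-invariant metrics $Q(b)$ on $U$. We view $Q$ as a function on $B$ with values in symmetric matrices, and we write $Q_v$ and $Q_{vw}$ for its first and second covariant derivatives.

\begin{lm}\label{lm:convex}
For every $w\in TB$ the form $Q_{ww}$ is non-negative. If $Q_{ww}(X,X)=0$, then $Q_{ww}X=0$ and $Q_wX=0$.
\end{lm}
\begin{proof}
For $X,Y\in\mmu$, the difference $\langle\nabla_wX,Y\rangle-\langle\nabla_wY,X\rangle=\langle\nabla_XY-\nabla_YX,w\rangle$ vanishes, because $B$ is orthogonal to the orbits. Hence $Q_w(X,Y)=2\langle\nabla_wX,Y\rangle$. As $B$ is totally geodesic, the statement follows from \eqref{eq:hess}.
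\end{proof}

We denote the flow of $e$ by $b\mapsto b+se$ and define
\begin{equation}\label{eq:A}
\hQ(b):=\int_0^\infty Q(b+se)\,ds,\qquad A_v:=Q^{-1}\hQ_v,\quad v\in TB.
\end{equation}
By cocompactness, each covariant derivative of $Q$ is bounded by a multiple of $Q$. By \eqref{eq:contr} the integral therefore converges with all its derivatives, and $\hQ_e=-Q$. So $A$ is a smooth $L$-equivariant $1$-form on $B$, with values in the $Q$-symmetric endomorphisms of the fixed vector space $\mmu$, and $A_e=-\mathrm{Id}$. We denote by $\nabla A$ its covariant derivative, taken entry by entry. The next result is the key to the whole paper.

\begin{pro}\label{pro:killing}
For every $v\in TB$ we have $(\nabla_vA)_v=0$ and $(\nabla_eA)_v=0$. In particular, the entries of $A$ are Killing $1$-forms.
\end{pro}
\begin{proof}
Differentiating $\hQ_v=QA_v$ in the directions $e$ and $v$ gives
\begin{equation}\label{eq:diffA}
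-Q_v=Q_eA_v+Q(\nabla_eA)_v,\qquad \hQ_{vv}=Q_vA_v+Q(\nabla_vA)_v.
\end{equation}
Let $X$ be an eigenvector of $A_v$ with eigenvalue $\sigma$, and put $w:=v+\sigma e$. Since $\hQ_{ww}=\hQ_{vv}-2\sigma Q_v-\sigma^2Q_e$, the equations \eqref{eq:diffA} yield
\begin{equation}\label{eq:two}
Q(\nabla_eA)_vX=-Q_wX,\qquad Q(\nabla_vA)_vX=\hQ_{ww}X+\sigma Q_wX.
\end{equation}
Add $\sigma$ times the first equation to the second, pair with $X$, and sum over a $Q$-orthonormal basis of eigenvectors $X_j$, with associated vectors $w_j$. We get
\begin{equation}\label{eq:trace}
\tr(\nabla_vA)_v+\tr\big(A_v(\nabla_eA)_v\big)=\sum_j\hQ_{w_jw_j}(X_j,X_j),
\end{equation}
where each term on the right is non-negative by Lemma \ref{lm:convex}.

Now let $v$ run through an orthonormal basis $(v_i)$ of $T_bB$, and put $|A|^2:=\sum_i\tr A_{v_i}^2$. The sum of the left-hand sides of \eqref{eq:trace} is the divergence of the $L$-invariant vector field
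\[
(\tr A)^\sharp+\tfrac12|A|^2e.
\]
As $L$ is unimodular, this non-negative function vanishes identically by Lemma \ref{lm:int}. Thus $\hQ_{ww}(X,X)=0$ for all $v,X,w$ as above. By \eqref{eq:A}, $Q_{ww}(X,X)$ then vanishes on the whole half-line $b+\R_{\ge 0}e$, along which $w$ is parallel transported. Lemma \ref{lm:convex} gives $\hQ_{ww}X=0$ and $Q_wX=0$, and we conclude by \eqref{eq:two}.
\end{proof}

Let $D:=-Q^{-1}Q_e$, which is $Q$-symmetric. The first equation in \eqref{eq:diffA} now reads
\begin{equation}\label{eq:dQ}
Q_v=QDA_v .
\end{equation}
Since $Q_v$ is symmetric, $D$ commutes with every $A_v$. The form $QA=d\hQ$ is closed and $\nabla A$ is skew-symmetric in its two arguments, so
\begin{equation}\label{eq:MC}
(\nabla_vA)_w=-\tfrac12D[A_v,A_w].
\end{equation}
In particular $(\nabla_vA)_w$ is a $Q$-skew-symmetric endomorphism. Finally, comparing $Q_{ve}$ with $Q_{ev}$ gives
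\begin{equation}\label{eq:dD}
\partial_vD=-(\partial_eD)A_v .
\end{equation}

We can now describe the metric of $N$.

\begin{teo}\label{teo:normal}
There is an $L$-invariant Riemannian splitting $B=B_0\times E\times S$, where $E$ is a Euclidean space of positive dimension and $S$ is a point or a symmetric space of non-compact type, such that $TB_0=\ker A$ and $Q$ is constant along $B_0$. Thus $N$ is the Riemannian product of $B_0$ with
\[
\big(U\times E\times S,\ Q(t,b)+g_E+g_S\big),\qquad t\in E,\ b\in S.
\]
Moreover:
\begin{enumerate}
\item There is a finite $L$-invariant set of linear forms $\lambda$ spanning $E^*$, and a decomposition $\mmu=\bigoplus\mmu_\lambda$, orthogonal for every $Q(t,b)$, such that $Q(t,b)|_{\mmu_\lambda}$ depends on $t$ only through $\lambda(t)$.
\item There is a connected semisimple group $\Sigma\subset\Aut(U)$, normalized by $L$, with a finite covering $\Sigma\to\Isom(S)^0$, such that $(u,t,b)\mapsto(\varsigma(u),t,\varsigma b)$ is an isometry for every $\varsigma\in\Sigma$.
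\item The map $Q$, from $E\times S$ to the space of scalar products on $\mmu$, is injective and proper.
\end{enumerate}
\end{teo}
\begin{proof}
The product of a symmetric and a skew-symmetric endomorphism is trace-free, so
\begin{equation}\label{eq:orth}
\tr\big((\nabla_vA)_wA_u\big)=0,\qquad\forall\,u,v,w\in T_bB.
\end{equation}
Therefore the non-negative tensor $h(v,w):=\tr(A_vA_w)$ is parallel, and so is its kernel $\ker A$. By the de Rham theorem, $B=B_0\times B_1$ with $TB_0=\ker A$, and $Q$ is constant along $B_0$ by \eqref{eq:dQ}. We replace $e$ by its component along $B_1$, which changes none of $\hQ$, $A$ and $D$.

Given $b\in B_1$ and $v\in T_bB_1$, the form $w\mapsto\tr(A_wA_v)$, in which the endomorphism $A_v$ is kept fixed, is a Killing form on $B_1$. At $b$ its value is $h(v,\cdot)$, and its covariant derivative vanishes by \eqref{eq:orth}. Since $h$ is definite on $B_1$, every tangent vector at $b$ is the value of a Killing field with vanishing covariant derivative at $b$. Killing fields preserve the curvature tensor, so the latter is parallel. Thus $B_1$ is symmetric, and we write $B_1=E\times S$ as in the statement. The parallel field $e\ne0$ is tangent to $E$.

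(1) As $A$ is Killing, $(\nabla^2_{z,v}A)_w=\pm A_{R(v,w)z}$. Differentiating \eqref{eq:orth} in the direction $z$ therefore gives
\[
\tr\big((\nabla_vA)_w(\nabla_zA)_u\big)=\mp h(R(v,w)z,u).
\]
Take $v$ tangent to $E$ and $(z,u)=(v,w)$. The right-hand side vanishes, so the skew-symmetric endomorphism $(\nabla_vA)_w=-(\nabla_wA)_v$ is zero for every $w$. Hence $A_v$ is constant on $B_1$ for $v\in E$, and $A$ is invariant under the translations of $E$. By \eqref{eq:MC} we also have $Q_e[A_v,A_w]=0$, and integrating this along $b+\R_{\ge 0}e$ gives $[A_v,A_w]=0$.

So $\mmu$ is the sum of the common eigenspaces $\mmu_\lambda$ of the $A_v$, $v\in E$, where we write $A_v=-\lambda(v)\mathrm{Id}$ on $\mmu_\lambda$. These spaces are $Q$-orthogonal at every point, and are preserved by $D$ and by all $A_w$. The forms $\lambda$ satisfy $\lambda(e)=1$, are permuted by $L$, and span $E^*$ because $h$ is definite on $E$. By \eqref{eq:dQ} we have $Q_v=\lambda(v)Q_e$ on $\mmu_\lambda$. This proves (1).

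(2) We claim that
\begin{equation}\label{eq:claim}
(\partial_eD)A_w=0,\qquad\forall\,w\in TS.
\end{equation}
Fix a point $(t,b)$, and let $v,w,z$ range over $T_bS$. Let $\mmu'$ be the smallest subspace of $\mmu$ which contains the images of all $[A_v,A_w]$ and is stable under all $A_w$. Since $A$ and $\nabla A$ are constant along $e$, the operator $\partial_eD$ commutes with every $A_w$, and $(\partial_eD)[A_v,A_w]=0$ by \eqref{eq:MC}. So $\partial_eD$ vanishes on $\mmu'$. On the other hand, differentiating \eqref{eq:MC} gives
\[
\mp2A_{R(v,w)z}=[(\nabla_zA)_v,A_w]D+[A_v,(\nabla_zA)_w]D+[A_v,A_w]\,\partial_zD,
\]
and by \eqref{eq:MC} again each term on the right has image in $\mmu'$. The vectors $R(v,w)z$ span $T_bS$, so every $A_w$ has image in $\mmu'$. This proves \eqref{eq:claim}.

Put $\delta_w:=DA_w$ for $w\in TS$. By \eqref{eq:dD} and \eqref{eq:claim}, $D$ is constant along $S$, and $(\partial_vD)A_w=0$ for $v\in E$. Thus $\delta_w$ does not depend on $t$, and by Proposition \ref{pro:killing} it is constant along the geodesic of $S$ tangent to $w$. Then \eqref{eq:dQ} integrates to
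\begin{equation}\label{eq:geod}
Q(t,\exp_b sw)=Q(t,b)\,e^{s\delta_w},\qquad\forall\,s\in\R,\ t\in E.
\end{equation}
If $\delta_w=0$, then $Q_w=0$ for all $t$, so $A_w=0$ and $w=0$. Hence $Q(t,\cdot)$ is injective and proper on $S$.

By cocompactness there is a constant $C$ with $|[X,Y]|\le C|X||Y|$ on $B$, for all $X,Y\in\mmu$. If $X,Y$ are eigenvectors of $\delta_w$ with eigenvalues $\mu,\mu'$, it follows that $|[X,Y]|^2\le C'e^{(\mu+\mu')s}$ along the whole geodesic $\exp_bsw$. By \eqref{eq:geod}, $[X,Y]$ lies in the eigenspace of $\mu+\mu'$. So $\delta_w$ is a derivation of $\mmu$.

Let $s_b$ be the geodesic symmetry of $S$ at $b$. By \eqref{eq:geod},
\[
Q(t,s_bb')=Q(t,b)\,Q(t,b')^{-1}Q(t,b),\qquad\forall\,b'\in S.
\]
Applying this twice, we see that the transvection $\tau:=s_{\exp_b(w/2)}\circ s_b$ satisfies
\[
Q(t,\tau b')(X,Y)=Q(t,b')\big(e^{\delta_w/2}X,e^{\delta_w/2}Y\big).
\]
This means that $\tau$, together with the automorphism $e^{-\delta_w/2}$ of $U$, defines an isometry of $N$.

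Let $\Sigma$ be the connected group generated by the $e^{\delta_w}$, $w\in T_bS$, for a fixed $b$. Since $Q(t,\cdot)$ is injective, the above gives a surjective homomorphism $\Sigma\to\Isom(S)^0$ for which $Q$, and thus $\delta$, is equivariant. So $\Sigma$ contains $e^{\delta_w}$ for all $w\in TS$, and is normalized by $L$. The kernel consists of orthogonal maps commuting with all $\delta_w$, so it is central. The Lie algebra of $\Sigma$ is generated by symmetric endomorphisms. It is therefore reductive and its centre consists of symmetric endomorphisms. Hence the kernel is discrete and $\Sigma$ is semisimple. Being linear, $\Sigma$ has finite centre.

(3) The group $\Sigma$ preserves $\mmu_\lambda$ and has determinant $1$ on it, so $\det Q|_{\mmu_\lambda}$ is a function of $\lambda(t)$ alone. For $X\neq 0$ the function $s\mapsto Q(t+se,b)(X,X)$ is positive and convex, and tends to $0$ as $s\to+\infty$, so it is strictly decreasing. By \eqref{eq:contr}, $\det Q|_{\mmu_\lambda}$ thus decreases strictly from $+\infty$ to $0$. Hence $Q(t,b)$ determines $t$, which is bounded when $Q(t,b)$ stays in a compact set. We conclude by \eqref{eq:geod}.
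\end{proof}

\section{Hadamard manifolds with cocompact isometry group}

By Theorem \ref{teo:normal}(3), the action of $L$ on $E\times S$ only depends on its adjoint action on $\mmu$. We now embed a finite index subgroup of $\Ad(L)|_\mmu$ in a connected group. In view of Section \ref{sec:lcp} we allow an extra summand $V'$, on which $\Sigma$ acts trivially.

\begin{lm}\label{lm:hull}
Let $\Delta\subset\GL(\mmu)\times\GL(V')$ be a group whose projection to $\GL(\mmu)$ is $\Ad(L)|_\mmu$. Assume that a subset of $\Sigma\Delta$ is relatively compact whenever its projection to $\GL(\mmu)$ is. Let $Z$ be the kernel of the action of $\Sigma\Delta$ on $S$. Then a finite index subgroup of $\Delta$ lies in a closed connected group
\[
H=\Sigma\cdot K\cdot\exp\omega(E).
\]
Here the three factors commute, $K$ is compact, $\omega$ is an injective linear map whose values have real eigenvalues, and $K\exp\omega(E)$ lies in the Zariski closure of $Z$. The action of this subgroup on $E\times S$ extends to a proper transitive action of $H$, in which $\exp\omega(t)$ is the translation by $t$.
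\end{lm}
\begin{proof}
By Theorem \ref{teo:normal}(1), after passing to a finite index subgroup, $\Delta$ acts on $E$ by translations and on $S$ through $\Isom(S)^0$. Then $\Sigma\Delta=\Sigma Z$. The group $Z$ commutes with every $\delta_w$, hence with $\Sigma$. It acts on $E$ through a homomorphism $t:Z\to E$ with cocompact image. By Theorem \ref{teo:normal}(3) and the hypothesis, a subset of $Z$ is relatively compact if and only if $t$ is bounded on it.

In particular $[Z,Z]$ is relatively compact, so the Zariski closure of $Z$ has compact derived group. The bracket of its Lie algebra with the radical consists of nilpotent endomorphisms, so it is zero. The identity component of the Zariski closure is therefore a product $K\times\exp\mc$, where $K$ is compact and $\mc$ is a central subalgebra of endomorphisms with real eigenvalues. Passing again to finite index, we assume that $Z$ is contained in it, and we let $c:Z\to\mc$ be the resulting homomorphism.

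The homomorphisms $t$ and $c$ are bounded on the same subsets of $Z$. Every subgroup of a vector space is cocompact in its linear span. So the span of $\{(t(z),c(z)):z\in Z\}$ is the graph of an injective linear map $\omega:E\to\mc$, and $\Delta\subset H$.

The product map $\Sigma\times K\times E\to H$ is proper, as one sees by first conjugating the Lie algebra of $\Sigma$, and its kernel is finite and central. So $H$ is closed. It acts properly and transitively on $E\times S$, with $\Sigma$ acting on $S$, with $K$ acting trivially, and with $\exp\omega(t)$ acting as the translation by $t$.
\end{proof}

We arrive at the main result.

\begin{teo}\label{teo:main}
Let $N$ be a Hadamard manifold whose isometry group acts cocompactly. Then $N$ is a Riemannian product $N_0\times N_1$ such that:
\begin{enumerate}
\item $\Isom(N_0)$ is discrete;
\item the orbits of $\Isom(N_1)^0$ are the fibres of a Riemannian submersion onto a Euclidean space $\R^k$, $k\ge0$, and $\Isom(N_1)/\Isom(N_1)^0$ is virtually $\Z^k$;
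\item a finite index subgroup of $\Isom(N_1)$ preserves a homogeneous Riemannian metric on $N_1$, which is thus bi-Lipschitz equivalent to the given one.
\end{enumerate}
\end{teo}
\begin{proof}
The product of the isometry groups of the de Rham factors has finite index in $\Isom(N)$, so each of them is cocompact. Euclidean and symmetric factors satisfy (2) and (3) with $k=0$. It thus suffices to prove (2) and (3) when $N$ is irreducible, non-flat and non-symmetric, and $G:=\Isom(N)$ is not discrete. We use the triple of Lemma \ref{lm:triple}.

If $U$ were trivial, $G$ would be unimodular by Proposition \ref{pro:max}, contradicting Proposition \ref{pro:Eb}. So Theorem \ref{teo:normal} applies, and by irreducibility $N=U\times E\times S$.

The projection $N\to E$ is a $G$-equivariant Riemannian submersion, and the connected group $U\Sigma\subset G$ is transitive on its fibres. Hence the image of $G$ in $\Isom(E)$ is closed. By Theorem \ref{teo:normal}(1) its linear part is finite, so its identity component is a vector space $W$ of translations. The orbits of $G^0$ are therefore the fibres of $N\to E/W\simeq\R^k$. The discrete group $G/G^0$ acts properly, cocompactly and isometrically on $\R^k$, so it is virtually $\Z^k$.

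By Theorem \ref{teo:normal}(3), $L$ acts faithfully on $\mmu$. Apply Lemma \ref{lm:hull} with $V'=0$. The group $H$ is contained in the algebraic group $\Aut(\mmu)$. So $U\rtimes H$ acts properly and transitively on $U\times E\times S$, and thus preserves a Riemannian metric. It contains a finite index subgroup of $G=U\rtimes L$.
\end{proof}

\begin{remark}
Every $k$ occurs. For small $\varepsilon\ne0$, the plane with the metric $dt^2+e^{2t+\varepsilon\sin t}dx^2$ is a cocompact Hadamard manifold with $k=1$, and one can take products. Theorem \ref{teo:normal}(1) shows that the inhomogeneity of $N_1$ is always carried in this way by functions of one variable. We do not claim in general that the homogeneous metric in (3) has nonpositive curvature. In the setting of the next section it can be chosen so.
\end{remark}

\section{LCP manifolds of nonpositive curvature}\label{sec:lcp}

A \emph{GIB manifold} is a compact quotient $M=\Gamma\bs(\R^q\times N)$, where $q\ge 1$, $N$ is complete and simply connected, and $\Gamma\subset\Sim(\R^q)\times\Isom(N)$ acts freely and properly discontinuously, and does not act on $\R^q$ by isometries only. By \cite{FZ25}, these are the LCP manifolds. We denote by $G$ the closure of the projection of $\Gamma$ to $\Isom(N)$, and we use the following known facts.

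\begin{pro}[{\cite[Lemmas 4.1 and 4.18]{Ko19}, \cite[Lemma 2.10]{Fl24}; see \cite[\S2]{FZ25}}]\label{pro:kou}
The projection $\Gamma\to G$ is injective, the group $G^0$ is abelian, and $\Lambda:=\Gamma\cap(\Sim(\R^q)\times G^0)$ is a lattice in $\R^q\times G^0$.
\end{pro}

We first define the manifolds which will appear in the classification.

\begin{defi}\label{def:model}
Let $V=\R^q\oplus V_0\oplus\mmu$ be an orthogonal sum of Euclidean spaces with $\mmu\ne0$. Let $H\subset\SL(V)$ be a closed connected group, stable under transposition and preserving the three summands, such that:
\begin{enumerate}
\item $H$ acts on $\R^q$ by similarities and on $V_0$ by isometries;
\item the centre of $\mh$ contains a symmetric element which is positive definite on $\mmu$.
\end{enumerate}
Let $K_H:=H\cap\mathrm O(V)$, and let $\Gamma'\subset V\rtimes H$ be a torsion-free cocompact lattice which meets $V$ in a lattice. We call
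\[
M':=\Gamma'\bs(V\rtimes H)/K_H=\Gamma'\bs(\R^q\times N'),\qquad N':=V_0\times\mmu\times H/K_H,
\]
a \emph{dilating model}.
\end{defi}

Since $H\subset\SL(V)$, the element in (2) acts on $\R^q$ by a negative scalar. Thus $M'$ is a GIB manifold for every $((V_0\oplus\mmu)\rtimes H)$-invariant metric on $N'$. The Lie algebra of $V\rtimes H$ is the semidirect product of a non-unimodular Lie algebra with $\R^q$ by a conformal representation, so it is an LCP Lie algebra \cite[\S4]{dBM25}.

\begin{pro}\label{pro:exist}
For every dilating model, $N'$ carries an invariant metric of nonpositive sectional curvature.
\end{pro}
\begin{proof}
We take $V_0$ as a flat Riemannian factor, and ignore it from now on. Let $\mmp$ be the space of symmetric elements of $\mh$, which is the tangent space of $H/K_H$ at the origin. It is the sum of $\mmp\cap[\mh,\mh]$ and of a central subspace containing the element $c$ of (2). On the first summand we use the scalar product $\tr(vw|_\mmu)$. On the second we complete $c$ to a basis $c,c_2,\dots$ and declare $ac,c_2,\dots$ to be orthonormal, where $a>0$ is a parameter. The two summands are taken orthogonal. On the fibre $\mmu$ over $hK_H$ we put $Q:=|h^{-1}\cdot|^2$.

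Let $T_v:=\frac12Q^{-1}Q_v$. At the origin $T_v=-v|_\mmu$, and $T_v$ is constant along the geodesic tangent to $v$. Since $dT(v,w)=-2[T_v,T_w]$, we get $(\nabla_vT)_w=-[T_v,T_w]$. Let $(v_i)$ be an orthonormal frame of $H/K_H$ and write $T_i:=T_{v_i}$. For $X,Y\in\mmu$, Koszul's formula gives
\[
\nabla_vX=\nabla_Xv=T_vX,\qquad\nabla_XY=-\sum_i\langle T_iX,Y\rangle v_i.
\]
Hence $R(X,v)w=-T_wT_vX$, and $R(v,w)X=-[T_v,T_w]X$ by the Bianchi identity. At the origin, the components of $R$ with an odd number of arguments in $\mmu$ vanish, because $-\mathrm{Id}_\mmu$ induces an isometry. Put $P:=[T_v,T_w]$. The curvature of $H/K_H$ satisfies $\langle R(v,w)w,v\rangle=-|P|^2$, and using the Gauss equation for the flat fibres we obtain
\begin{multline*}
\langle R(X+v,Y+w)(Y+w),X+v\rangle=-|P|^2-|T_wX-T_vY|^2+2\langle PX,Y\rangle\\
-\sum_i\big(\langle T_iX,X\rangle\langle T_iY,Y\rangle-\langle T_iX,Y\rangle^2\big).
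\end{multline*}
The term of the sum corresponding to $ac$ is at least $a^2\mu^2|X\wedge Y|^2$, where $\mu>0$ is the least eigenvalue of $c|_\mmu$. The other terms are bounded by a multiple of $|X\wedge Y|^2$, independently of $a$. So for large $a$ the sum is at least $|X\wedge Y|^2$. As $P$ is skew-symmetric, $\langle PX,Y\rangle\le|P|\,|X\wedge Y|$. The curvature term is thus at most $-(|P|-|X\wedge Y|)^2\le0$.
\end{proof}

Let $Y$ be a closed manifold of nonpositive curvature, possibly a point. By a \emph{flat $Y$-bundle} over $M'$ we mean the bundle associated with a homomorphism $\Gamma'\to\Isom(Y)$. Its universal cover is $\R^q\times N'\times\widetilde Y$.

\begin{teo}\label{teo:gib}
Every flat $Y$-bundle over a dilating model is a GIB manifold for a Hadamard metric on $N'\times\widetilde Y$.

Conversely, let $M=\Gamma\bs(\R^q\times N)$ be a GIB manifold such that $N$ has nonpositive sectional curvature. Then a finite cover of $M$ is a flat $Y$-bundle over a dilating model, for some closed nonpositively curved manifold $Y$. The identification is induced by the identity of $\R^q$ and by a diffeomorphism $N\simeq N'\times\widetilde Y$ which is a Riemannian splitting of $N$.
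\end{teo}
\begin{proof}
The first statement follows from Proposition \ref{pro:exist}. For the converse we apply the previous sections to $G$, with $\cN=G^0$. By Lemma \ref{lm:triple}, $G^0$ is a vector group, which we identify with its Lie algebra $\ma$. We have $\ma=V_0\oplus\mmu$ with $V_0:=\ma\cap\ml$. Put $V:=\R^q\oplus\ma$, and let $\Delta\subset\GL(V)$ be the image of the action of $\Gamma$ by conjugation. It preserves the three summands and the lattice $\Lambda$, so it is discrete and has determinant $\pm1$. It is orthogonal on $V_0$ by Proposition \ref{pro:max}. Hence the ratio of $\gamma\in\Delta$ on $\R^q$ is
\begin{equation}\label{eq:ratio}
\rho(\gamma)=|\det\gamma|_\mmu|^{-1/q}.
\end{equation}
In particular $\mmu\ne0$, and Theorem \ref{teo:normal} applies.

As $\ma$ is abelian, $Q$ is constant along the parallel fields in $V_0$. So they are tangent to $B_0$, and $B_0=V_0\times\widetilde Y$ for some Hadamard manifold $\widetilde Y$. We obtain
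\[
\R^q\times N=V\times(E\times S)\times\widetilde Y.
\]
The group $\Gamma$ acts diagonally. It acts on $V$ by affine maps with linear part $\Delta$, on $E\times S$ through $\Delta$, and on $\widetilde Y$ by isometries. The group $\Gamma/\Lambda\simeq G/G^0$ acts properly and cocompactly on $E\times S\times\widetilde Y$.

We next construct $H$. The projection of $\Lambda$ to $\ma$ is dense, so
\begin{equation}\label{eq:dense}
\text{no proper $\Lambda$-rational subspace of $V$ contains $\R^q$.}
\end{equation}
The $\Delta$-module $\C^q\subset\Lambda\otimes\C$ is semisimple, and so are its conjugates under the field automorphisms of $\C$. Their sum is defined over $\Q$, so it is $\Lambda\otimes\C$ by \eqref{eq:dense}. Thus $\Delta$ has reductive Zariski closure. The same then holds for $\Sigma\Delta$, and for its normal subgroup $Z$.

By \eqref{eq:ratio} we can apply Lemma \ref{lm:hull} with $V'=\R^q\oplus V_0$. After passing to a finite index subgroup of $\Gamma$, we get $\Delta\subset H=\Sigma K\exp\omega(E)$. The group $\Delta$ is a cocompact lattice in $H$, since it is discrete and acts cocompactly on $E\times S$. The group $H$ lies in the Zariski closure of $\Sigma\Delta$, so it is contained in $\SL(V)$ and satisfies Definition \ref{def:model}(1). The elements of $\omega(E)$ are central in the Lie algebra of a reductive group and have real eigenvalues, so they are diagonalizable. Hence there is a scalar product on $\mmu$ for which $K$ is orthogonal, $\omega(E)$ is symmetric and $\Sigma$ is stable under transposition \cite{Mo55}. We have $E\times S=H/K_H$. Finally, choose $z_n\in Z\cap K\exp\omega(E)$ such that $t(z_n)-ne$ is bounded. By \eqref{eq:contr} and the equivariance of $Q$, the maps $z_n$ expand $\mmu$ exponentially fast. They differ from $\exp n\omega(e)$ by bounded factors, so $\omega(e)$ is positive definite on $\mmu$. This is Definition \ref{def:model}(2).

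Let $\Gamma'\subset V\rtimes H$ be the image of $\Gamma$. We must show that $\Gamma'\cap V$ is a lattice. Let $\Pi$ be the kernel of $\Gamma/\Lambda\to\Delta$. It acts trivially on $E\times S$, on which $\Delta$ acts properly. So $\Pi$ acts properly and cocompactly on $\widetilde Y$, and is finitely generated. Every element of $\Gamma/\Lambda$ can be multiplied by an element of $\Pi$ so as to move a base point of $\widetilde Y$ by a bounded amount. Conjugation by such elements maps a finite generating set of $\Pi$ into a fixed finite set. Hence $\Gamma$ has finite image in $\operatorname{Out}(\Pi)$.

Taking translation parts gives a $\Gamma$-equivariant homomorphism from $\Pi$ to the torus $V/\Lambda$, with image $(\Gamma'\cap V)/\Lambda$. This image is therefore fixed pointwise by a finite index subgroup of $\Delta$, which contains some $\gamma$ with $\rho(\gamma)\ne1$. The image of $\gamma-\mathrm{Id}$ is a rational subspace containing $\R^q$, so $\gamma-\mathrm{Id}$ is invertible by \eqref{eq:dense}. Thus $\gamma$ has finitely many fixed points in $V/\Lambda$, and $\Lambda$ has finite index in $\Gamma'\cap V$.

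It follows that $\Gamma'$ is a cocompact lattice in $V\rtimes H$. By Selberg's lemma it is torsion-free, after passing once more to a finite index subgroup of $\Gamma$. The kernel of $\Gamma\to\Gamma'$ embeds in $\Pi$ with finite index and acts trivially on $V\times E\times S$. So it acts freely and cocompactly on $\widetilde Y$. If $Y$ denotes the quotient, then $\Gamma'$ acts on $Y$ by isometries, and $M$ is the associated flat bundle over $\Gamma'\bs(V\times H/K_H)$.
\end{proof}

\begin{remark}
If $N$ has negative curvature, the totally geodesic submanifold $B$ carries a non-zero parallel vector field only if it is a line. Then $N=\mmu\times\R$, and we recover the description of \cite{FZ25}.
\end{remark}

When $q=1$ the classification has a simple arithmetic consequence.

\begin{cor}\label{cor:pisot}
If $q=1$ and $N$ has nonpositive curvature, then the ratio of some element of $\Gamma$ is a Pisot unit or a Salem number.
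\end{cor}
\begin{proof}
By cocompactness, for every $n$ some $\gamma\in\Delta$ differs from $\exp(-n\omega(e))$ by a bounded factor. For large $n$, $\gamma$ contracts $\mmu$, is orthogonal on $V_0$, and acts on $\R$ by multiplication by $\rho(\gamma)>1$. Since $\gamma$ preserves $\Lambda$, the number $\rho(\gamma)$ is an algebraic unit whose other conjugates lie in the closed unit disc.
\end{proof}

We finish with two families of dilating models. The first one gives a converse to Corollary \ref{cor:pisot}, and the second has a non-compact Levi factor.

\begin{ex}
Let $\varepsilon$ be a Pisot unit or a Salem number, and $V:=\Q(\varepsilon)\otimes\R$. Write $V=\R\oplus V_0\oplus\mmu$ according to whether the conjugates of $\varepsilon$ have modulus greater than, equal to, or less than $1$. Let $H$ be the product of the rotation groups of the complex places with the one-parameter group acting by $|\sigma(\varepsilon)|^s$ at each place $\sigma$. Then $\Gamma':=\Z[\varepsilon]\rtimes\varepsilon^{2\Z}$ defines a dilating model with $q=1$.
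\end{ex}

\begin{ex}
Let $\mathcal D$ be a quaternion algebra over a real quadratic field, ramified at exactly one of the two real places. Then $V:=\mathcal D\otimes_\Q\R=\mathbb H\oplus M_2(\R)$. Take $\R^q=\mathbb H$, $V_0=0$ and $\mmu=M_2(\R)$. Let $H=\R\times\SU(2)\times\SL(2,\R)$, where $s\in\R$ acts by $(e^{-s},e^s)$ and the other two factors act by left multiplication. Let $\mathcal O$ be a maximal order in $\mathcal D$, $\mathcal O^1$ its group of elements of reduced norm $1$, and $\varepsilon\ne1$ a totally positive unit of the field. As $\mathcal D$ is a division algebra, $\mathcal O\rtimes(\varepsilon^\Z\times\mathcal O^1)$ is a cocompact lattice in $V\rtimes H$. Each of its torsion-free subgroups of finite index defines an $11$-dimensional dilating model with $q=4$, in which $S$ is the hyperbolic plane.
\end{ex}

\end{document}
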